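\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\theoremstyle{plain}
\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfintro}[thmintro]{Definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{NN}[thm]{}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\renewcommand{\phi}{\varphi}
\newcommand{\ep}{\varepsilon}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\K}{\mathcal K}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Aff}{\operatorname{Aff}}
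\newcommand{\diag}{\operatorname{diag}}
\newcommand{\CA}{$C^*$-algebra}
\newcommand{\SCA}{$C^*$-subalgebra}

\title{Extensions by $C^*$-algebras with continuous scale:\\ a direct approach}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $A$ be a separable amenable \CA\ and let $B$ be a non-unital, $\sigma$-unital simple \CA\ with continuous scale. We give a short proof of the theorem of Gabe, Lin and Ng that $KK(A,M(B)/B)$ classifies the non-unital essential extensions of $A$ by $B$ up to unitary equivalence. The proof does not use the Kirchberg--Phillips theorem, the $\mathcal O_2$-embedding theorem or any absorption theorem. Instead, the extra summand in the stable uniqueness theorem is found inside the given extension.

When $B$ is separable and has tracial rank zero, the same argument proves their Voiculescu--Weyl--von Neumann theorem for homomorphisms $A\to M(B)$, now for every unital separable amenable $A$ which satisfies the UCT.
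\end{abstract}

\section{Introduction}

Brown--Douglas--Fillmore theory \cite{BDF} and Voiculescu's theorem \cite{V} describe the essential extensions by the compact operators $\K$. For a non-stable ideal $B$, Kasparov's group $KK^1(A,B)$ no longer determines an extension. Lin showed that $M(B)/B$ is purely infinite and simple when $B$ has continuous scale \cite{Lcs}, and that the essential extensions are then determined by $KL(A,M(B)/B)$ up to approximate unitary equivalence \cite{Lqd}. Gabe, Lin and Ng \cite{GLN} obtained the classification up to unitary equivalence. This article gives simpler proofs of their two main theorems.

\begin{dfintro}
An \emph{essential extension} of $A$ by $B$ is an injective homomorphism $\alpha:A\to M(B)/B$. It is \emph{non-unital} if $1\notin\alpha(A)$. Two extensions are \emph{weakly unitarily equivalent} if they are conjugate by a unitary of $M(B)/B$, and \emph{unitarily equivalent} if that unitary can be chosen to lift to a unitary of $M(B)$. We write $\Ext(A,B)$ for the set of unitary equivalence classes of non-unital essential extensions.
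\end{dfintro}

\begin{thmintro}\label{TB}
Suppose that $A$ is separable and amenable, and that $B$ is non-unital, $\sigma$-unital and simple with continuous scale. Then $\alpha\mapsto[\alpha]$ is a bijection
\[
\Ext(A,B)\longrightarrow KK(A,M(B)/B)
\]
which carries the BDF sum to addition. In particular, it is an isomorphism of groups.
\end{thmintro}

In \cite[Section 4]{GLN} this is deduced from the Kirchberg--Phillips classification of embeddings, in the form proved by Gabe \cite{Ga}. The generalizations of Ng and Wang \cite{NW1,NW2} follow the same route. We argue directly.

If $[\alpha]=[\beta]$, the stable uniqueness theorem of Lin and Dadarlat--Eilers \cite{Lsu,DE} provides a representation $\gamma$ on a Hilbert module $H$ and a path of unitaries which asymptotically conjugates $\alpha\oplus\gamma$ to $\beta\oplus\gamma$. We show that $H$ embeds isometrically in $M(B)/B$ in such a way that $\alpha$ acts on it \emph{exactly} as $\gamma$. After a unitary conjugation, the embedded module is orthogonal to the range of $\alpha-\beta$. So the unitaries can be regarded as unitaries of $M(B)/B$, and no summand has to be removed. The same embedding allows us to add any Cuntz pair to $\alpha$, which gives surjectivity. Apart from basic $KK$-theory and stable uniqueness, we use only Lin's result above, elementary facts on purely infinite simple \CA s, and excision of pure states.

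The argument also works in a subalgebra of the ultrapower of $M(B)$, where it gives the second theorem.

\begin{thmintro}\label{TC}
Suppose that $A$ is unital, separable and amenable and satisfies the UCT, and that $B$ is non-unital, separable and simple with tracial rank zero and continuous scale. Let $\phi,\psi:A\to M(B)$ be unital homomorphisms which are injective modulo $B$. Then the following are equivalent.
\begin{enumerate}
\item $\tau\circ\phi=\tau\circ\psi$ for all $\tau\in T(B)$.
\item There are unitaries $u_n\in M(B)$ such that, for all $a\in A$, the elements $u_n\phi(a)u_n^*-\psi(a)$ lie in $B$ and tend to $0$.
\end{enumerate}
\end{thmintro}

In \cite[Sections 8--11]{GLN} this is proved for a class $\mathcal A_0$ of domains, which is shown to contain the unital AH-algebras with a faithful trace and the classifiable unital simple finite algebras. The members of $\mathcal A_0$ are inductive limits of amenable algebras with the UCT, so Theorem \ref{TC} covers all of them. We need neither quasidiagonal decompositions nor any inductive limit structure on $A$. The lifting results of \cite[Sections 6--7]{GLN} are not considered here.

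Several ingredients are adapted from earlier work. Section 3 is the method of Manuilov--Thomsen \cite{MT} and Phillips--Weaver \cite{PW}, with norm estimates added. Lemma \ref{Lapprox} is a form of Kirchberg's lemma on approximately inner completely positive maps \cite{KP,EK}. For a single map, versions of Proposition \ref{Pcorona} are known; see \cite[Theorem 2.12]{NW2}. The crossed product in Lemma \ref{Lembed} comes from the proof of the $\mathcal O_2$-embedding theorem \cite{KP}. Perturbing a homomorphism by a Cuntz pair, and comparing homomorphisms first modulo the trace-kernel ideal, are ideas of Schafhauser \cite{Sch}, developed in \cite{CGSTW,HW}. Bouwen and Gabe \cite{BG} used them, together with absorption theorems, to classify embeddings into purely infinite simple algebras up to approximate unitary equivalence without the $\mathcal O_2$-embedding theorem. Other ways of disposing of the stabilizing summand appear in \cite{Ga,Sch,Sz}. Our way is Proposition \ref{Pdestab}.

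\medskip
The sections are arranged as follows.

Section 2: We fix notation and state the results quoted for Theorem \ref{TB}.

Section 3: We turn asymptotic relations into relations which hold exactly modulo $B$.

Section 4: We embed representations on Hilbert modules in a given homomorphism.

Section 5: We prove Theorem \ref{TB}.

Section 6: We make two computations in an ultrapower, one with traces and one with $K$-theory.

Section 7: We prove Theorem \ref{TC}.

\section{Preliminaries}

\begin{df}
Homomorphisms are $*$-homomorphisms, and amenable means nuclear. Throughout, $B$ is a non-unital, $\sigma$-unital simple \CA\ with continuous scale. We put $M=M(B)$ and $Q=M/B$, with quotient map $\pi:M\to Q$.

The letter $C$ always denotes a unital separable amenable \CA. We write $A^+$ for the forced unitization of $A$. A homomorphism $\alpha:A\to Q$ is a non-unital essential extension exactly when its unital extension $\alpha^+:A^+\to Q$ is injective.

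For a Hilbert module $H$, $\mathcal L(H)$ and $\K(H)$ are the adjointable and the compact operators, and $\theta_{\xi,\eta}=\xi\langle\eta,\cdot\,\rangle$.
\end{df}

\begin{NN}\label{Npi}
By \cite{Lcs}, $Q$ is purely infinite and simple. In Sections 3--5, continuous scale is used only through this fact. By \cite{Cu}:
\begin{itemize}
\item every non-zero hereditary \SCA\ of $Q$ contains the range projection of an isometry;
\item non-zero projections of $Q$ with the same $K_0$-class are equivalent;
\item $U(Q)/U_0(Q)=K_1(Q)$, and likewise for the non-zero corners of $Q$.
\end{itemize}
Consequently, if $w\in U(Q)$ and $p\neq0$ is a projection, there is a unitary $z\in (1-p)+pQp$ such that $zw$ and $wz$ lie in $U_0(Q)$. Elements of $U_0(Q)$ lift to unitaries of $M$.

The \emph{BDF sum} is $\alpha\oplus\beta=s_1\alpha(\cdot)s_1^*+s_2\beta(\cdot)s_2^*$, where $s_1,s_2\in Q$ are isometries with orthogonal ranges. Its $KK$-class is $[\alpha]+[\beta]$.
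\end{NN}

\begin{NN}\label{NKK}
Let $A$ be separable. For any \CA\ $D$, $KK(A,D)$ is the inductive limit of the groups $KK(A,D_0)$ over the separable \SCA s $D_0\subset D$. It is Kasparov's group when $D$ is $\sigma$-unital (see \cite[Appendix B]{CGSTW}). We use the following standard facts, which pass from separable $D$ to the limit (see \cite{Bl}).

(1) Let $\alpha,\beta:A\to E$ be homomorphisms and let $D\subset E$ be a \SCA\ with $\alpha(A)D\subset D$ and $(\alpha-\beta)(A)\subset D$. We call $(\alpha,\beta)$ a \emph{Cuntz pair relative to $D$}. It has a natural class $[\alpha,\beta]\in KK(A,D)$, whose image in $KK(A,E)$ is $[\alpha]-[\beta]$.

(2) If $D$ is separable, every element of $KK(A,D)$ is the class of a Cuntz pair $A\to\mathcal L(\ell^2(D))$ relative to $\K(\ell^2(D))=D\otimes\K$.

(3) The inclusion of a full hereditary \SCA\ induces an isomorphism on $KK(A,\cdot\,)$.

(4) If $A$ satisfies the UCT, there is an exact sequence, natural in $D$,
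\[
0\to\Ext^1_\Z(K_*(A),K_{*+1}(D))\to KK(A,D)\to\Hom(K_*(A),K_*(D))\to0.
\]
\end{NN}

\begin{thm}[Stable uniqueness, {\cite[Theorem 3.8]{DE}}]\label{Tsu}
Let $D$ be separable and let $\alpha,\beta:C\to M(D)$ be a Cuntz pair of unital homomorphisms with $[\alpha,\beta]=0$ in $KK(C,D)$. Then there are a countably generated Hilbert $D$-module $H$, a unital homomorphism $\gamma:C\to\mathcal L(H)$ and a norm-continuous path of unitaries $u_t\in1+\K(D\oplus H)$, $t\geq0$, such that
\[
\lim_{t\to\infty}\|u_t(\alpha\oplus\gamma)(c)-(\beta\oplus\gamma)(c)u_t\|=0\quad\text{for all }c\in C.
\]
\end{thm}

Here $\oplus$ is the direct sum of representations. The theorem in \cite{DE}, applied to $\alpha\oplus0$ and $\beta\oplus0$ on $\ell^2(D)$, gives this with $\gamma$ possibly non-unital. But $u_t$ asymptotically commutes with the projection $1\oplus\gamma(1)$. For large $t$ we compress to this projection and take the unitary part of the polar decomposition.

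\begin{NN}\label{Nexc}
Pure states can be \emph{excised} \cite{AAP}: if $\lambda$ is a pure state of $C$, $\F\subset C$ is finite and $\delta>0$, there is $e\in C_+$ of norm one with $\|ece-\lambda(c)e^2\|<\delta$ for all $c\in\F$.
\end{NN}

\section{Paths in the multiplier algebra}

We identify elements of $M$ and $Q$ with constant functions on $[0,\infty)$. Recall that $B$ has approximate units $(e_k)$ with $e_{k+1}e_k=e_k$ which are quasicentral for a given separable subset of $M$, and that $\|(1-e_k)m\|\to\|\pi(m)\|$ for $m\in M$.

\begin{lem}\label{Lpatch}
Let $S\subset C_b([0,\infty),M)$ be a separable unital \SCA, let $\F\subset S$ be finite and let $\ep>0$. There is a unital completely positive map $\Theta:S\to M$ such that, for $x,y\in S$ and constant $m\in S$:
\begin{enumerate}
\item $\Theta(xy)-\Theta(x)\Theta(y)$ and $\Theta(m)-m$ lie in $B$, and have norm less than $\ep$ if $x,y,m\in\F$;
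\item $\|\pi(\Theta(y))\|\le\limsup_{t\to\infty}\|\pi(y(t))\|$;
\item $\|\Theta(y)\|\le\ep+\max\{\|y(0)\|,\ \sup_t\|\pi(y(t))\|\}$ if $y\in\F$.
\end{enumerate}
\end{lem}

\begin{proof}
Fix a small $\delta>0$. Let $\F=\F_1\subset\F_2\subset\cdots$ be finite sets whose union is dense in $S$ and contains a dense set of the constants of $S$. It suffices to treat elements of this union.

Partition each interval $[n,n+1]$ finely. This gives $0=t_1=t_2\le t_3\le\cdots\to\infty$ such that, with $y_k=y(t_k)$, the numbers $\|y_{k+1}-y_k\|$ tend to $0$ for $y\in S$ and are all less than $\delta$ for $y\in\F$. Put $e_0=e_{-1}=0$. Choose an approximate unit $(e_k)$ as above so that, with $f_k=(e_k-e_{k-1})^{1/2}$, we have for $y\in\F_k$
\begin{equation}\label{e31}
\|[f_k,y_l]\|<2^{-k}\delta\quad(l\le k+1),\qquad
\|(1-e_k)y_{k+2}\|<\|\pi(y_{k+2})\|+2^{-k}\delta .
\end{equation}
Let $W:B\to\ell^2(B)$ be the adjointable isometry $b\mapsto(f_kb)_k$. Put $P=WW^*$ and $\tilde y=\diag(y_1,y_2,\dots)$, and define
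\[
\Theta(y)=W^*\tilde yW=\sum_kf_ky_kf_k .
\]
Then $\Theta(xy)-\Theta(x)\Theta(y)=W^*\tilde x[\tilde y,P]W$. Since $f_kf_l=0$ for $|k-l|>1$, the matrix $[\tilde y,P]$ is tridiagonal. Its entries $y_kf_kf_l-f_kf_ly_l$ lie in $B$, tend to $0$, and have norm at most $2\delta$ if $y\in\F$. So $[\tilde y,P]$ is compact, and has norm at most $6\delta$ if $y\in\F$. Also $\Theta(m)-m=\sum_k[f_k,m]f_k$ converges in norm, and has norm at most $\delta$ if $m\in\F$. This gives (1).

As $f_ke_{k-2}=0$, we may replace $y_k$ by $(1-e_{k-2})y_k$ in the definition of $\Theta$. Omitting finitely many terms changes $\Theta(y)$ by an element of $B$. So (2) and (3) follow from \eqref{e31}.
\end{proof}

\begin{cor}[cf.\ {\cite[Proposition 1.4]{PW}}]\label{CLambda}
Let $S\subset C_b([0,\infty),Q)$ be a separable unital \SCA. There is a homomorphism $\Lambda:S\to Q$ such that $\Lambda(y)=\lim_{t\to\infty}y(t)$ whenever this limit exists.
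\end{cor}

\begin{proof}
The limits in question form a separable set. Take a separable unital \SCA\ of $C_b([0,\infty),M)$ which contains lifts of the elements of $S$ and constant lifts of these limits, and apply Lemma \ref{Lpatch}. Then $\pi\circ\Theta$ is a homomorphism which agrees with $\pi$ on constants and kills every $y$ with $\pi(y(t))\to0$. It therefore descends to the required map.
\end{proof}

\begin{cor}\label{Ccontrol}
Let $\phi,\psi:C\to M$ be homomorphisms, let $\F\subset C$ be finite and let $\ep>0$. Let $(u_t)_{t\ge0}$ be a continuous path of unitaries in $M$, and put $y_c(t)=u_t\phi(c)-\psi(c)u_t$. Suppose that $\pi(y_c(t))\to0$ for all $c\in C$, and that
\[
\|y_c(0)\|\le\ep,\qquad\sup_t\|\pi(y_c(t))\|\le\ep\qquad(c\in\F).
\]
Then there is a unitary $u\in M$ such that $u\phi(c)-\psi(c)u$ lies in $B$ for all $c\in C$ and has norm less than $2\ep$ for $c\in\F$.
\end{cor}

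\begin{proof}
Apply Lemma \ref{Lpatch}, with a small tolerance $\delta$, to the algebra generated by the path, $\phi(C)$ and $\psi(C)$. The finite set consists of the path, its adjoint, and $\phi(c),\psi(c),y_c$ for $c\in\F$. Let $z$ be the image of the path under $\Theta$.

By (1), $z^*z-1$ and $zz^*-1$ lie in $B$ and have norm less than $\delta$. So $u=z|z|^{-1}$ is a unitary, $u-z\in B$, and $\|u-z\|=O(\delta)$. By (1) again, $u\phi(c)-\psi(c)u$ differs from $\Theta(y_c)$ by an element of $B$, whose norm is $O(\delta)$ if $c\in\F$. By (2), $\Theta(y_c)\in B$. By (3), $\|\Theta(y_c)\|\le\ep+\delta$ for $c\in\F$.
\end{proof}

\section{Representations contained in a homomorphism}

In this section $E$ is a unital \CA\ and $\alpha:C\to E$ is a unital homomorphism.

\begin{df}
Let $D\subset E$ be a \SCA. A \emph{kernel} in $D$ is a family of linear maps $\rho_{ij}:C\to D$, $i,j\in\N$, such that $(\rho_{ij})_{i,j\le n}:C\to M_n(D)$ is completely positive for every $n$. We say that $\alpha$ \emph{realizes} the kernel in a closed subspace $X\subset E$ if there are $v_1,v_2,\ldots\in X$ with
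\[
v_i^*\alpha(c)v_j=\rho_{ij}(c)\quad\text{for all }c\in C\text{ and }i,j\in\N .
\]
\end{df}

\begin{lem}\label{Lmodule}
Let $D\subset E$ be separable, and suppose that $\alpha$ realizes every kernel in $D$ in $X$. Let $\gamma:C\to\mathcal L(H)$ be a unital representation on a countably generated Hilbert $D$-module. Then there is a $D$-linear map $V:H\to X$ with
\begin{equation}\label{eV}
V(\xi)^*V(\eta)=\langle\xi,\eta\rangle,\qquad\alpha(c)V(\xi)=V(\gamma(c)\xi).
\end{equation}
Any $D$-linear map $V:H\to E$ satisfying \eqref{eV} induces an injective homomorphism $j:\K(H)\to E$ with $j(\theta_{\xi,\eta})=V(\xi)V(\eta)^*$, and $\alpha(c)j(k)=j(\gamma(c)k)$ for $k\in\K(H)$.
\end{lem}

\begin{proof}
Let $(\xi_i)$ be a dense sequence in $H$, and let $(v_i)$ realize the kernel $\rho_{ij}(c)=\langle\xi_i,\gamma(c)\xi_j\rangle$. For $c_i\in C$ and $d_i\in D^+$, the assignment
\[
\sum\gamma(c_i)\xi_id_i\longmapsto\sum\alpha(c_i)v_id_i
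\]
preserves inner products. So it is well defined and extends to a map $V$ satisfying \eqref{eV}. Its range is the closure of $\{v_i\}$, which lies in $X$.

The norms of $\sum\theta_{\zeta_i,\eta_i}$ and of $\sum V(\zeta_i)V(\eta_i)^*$ are both equal to $\|(\langle\zeta_i,\zeta_l\rangle)^{1/2}(\langle\eta_i,\eta_l\rangle)^{1/2}\|$. So $j$ is well defined and isometric. Its remaining properties are immediate on the operators $\theta_{\xi,\eta}$.
\end{proof}

The next proposition gives the uniqueness in both main theorems.

\begin{prop}\label{Pdestab}
Let $\alpha,\beta:C\to E$ be a Cuntz pair of unital homomorphisms relative to $D\subset E$, with $[\alpha,\beta]=0$ in $KK(C,D)$. Suppose that, for every separable $D_0\subset D$, $\alpha$ realizes every kernel in $D_0$ in $\{x\in E:D_0x=0\}$. Then there is a continuous path of unitaries $U_t\in E$ with
\[
\lim_{t\to\infty}\|U_t\alpha(c)-\beta(c)U_t\|=0\quad\text{for all }c\in C.
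\]
\end{prop}

\begin{proof}
Choose a separable $D_0\subset D$ relative to which $(\alpha,\beta)$ is a Cuntz pair with class zero. Let $H$, $\gamma$ and $u_t=1+k_t$ be given by Theorem \ref{Tsu}. By Lemma \ref{Lmodule}, there is $V:H\to E$ satisfying \eqref{eV} with $D_0V(H)=0$.

The map $d\oplus\xi\mapsto d+V(\xi)$ on $D_0\oplus H$ then preserves inner products and intertwines $\alpha\oplus\gamma$ with $\alpha$. It also intertwines $\beta\oplus\gamma$ with $\beta$, because $(\alpha-\beta)(C)\subset D_0$ annihilates $V(H)$. The induced homomorphism $j:\K(D_0\oplus H)\to E$ is the identity on the corner $\K(D_0)=D_0$. Put $U_t=1+j(k_t)$. Then
\begin{align*}
U_t\alpha(c)-\beta(c)U_t&=(\alpha-\beta)(c)+j(k_t)\alpha(c)-\beta(c)j(k_t)\\
&=j\big(u_t(\alpha\oplus\gamma)(c)-(\beta\oplus\gamma)(c)u_t\big)\longrightarrow0.\qedhere
\end{align*}
\end{proof}

We now realize kernels, first approximately.

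\begin{lem}\label{Lapprox}
Let $J$ be an ideal of $E$ with an approximate unit of projections. Let $X\subset J$ be a closed right ideal of $E$ with $\alpha(C)X\subset X$. Suppose that:
\begin{itemize}
\item[$(*)$] for all non-zero $c_1,\dots,c_m\in C_+$ and every projection $r\in J$, there are $x_k\in\overline{\alpha(c_k)X}$ with $x_k^*x_k=r$ and $x_k^*\alpha(C)x_l=0$ for $k\ne l$.
\end{itemize}
Then every completely positive map $\rho:C\to M_n(J)$ is a point-norm limit of maps $v^*\alpha(\cdot)v$, where $v$ is a row with entries in $X$.
\end{lem}

\begin{proof}
Since $C$ is amenable, we may assume that $\rho$ is a composition of completely positive maps $C\to M_L\to M_n(J)$. Factoring its Choi matrix, we write the second map as a finite sum of maps $(z_{pq})\mapsto\sum z_{pq}d_p^*d_q$, with rows $d_p\in M_{1,n}(J)$. The first map corresponds to a positive functional on $M_L(C)$. By the Krein--Milman theorem, it is a limit of finite sums of maps $c\mapsto(\lambda(a_p^*ca_q))_{p,q}$, with $\lambda$ a pure state of $C$ and $a_p\in C$. So we may assume that
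\[
\rho(c)=\sum_{k=1}^m\sum_{p,q}\lambda_k(a_{kp}^*ca_{kq})\,d_{kp}^*d_{kq},
\]
where the $\lambda_k$ are pure, and that $rd_{kp}=d_{kp}$ for a projection $r\in J$.

Fix a finite set $\F\subset C$ and $\delta\in(0,1)$. By \ref{Nexc}, choose $e_k$ which excises $\lambda_k$ to within $\delta$ on the elements $a=a_{kp}^*ca_{kq}$, $c\in\F$. Apply $(*)$ with $c_k=(e_k-1+\delta)_+$. Then $\|\alpha(e_k)x_k-x_k\|\le\delta$. So for these $a$, up to errors $O(\delta)$,
\[
x_k^*\alpha(a)x_k\approx x_k^*\alpha(e_kae_k)x_k\approx\lambda_k(a)x_k^*\alpha(e_k^2)x_k\approx\lambda_k(a)r .
\]
Hence $v=\sum_{k,p}\alpha(a_{kp})x_kd_{kp}$ satisfies $\|v^*\alpha(c)v-\rho(c)\|=O(\delta)$ for $c\in\F$.
\end{proof}

\begin{prop}\label{Pcorona}
A unital injective homomorphism $\alpha:C\to Q$ realizes, in $Q$, every kernel in $Q$.
\end{prop}

\begin{proof}
We first find mutually orthogonal $g_1,g_2,\ldots\in Q_+$ which commute with $\alpha(C)$ and satisfy $g_k\alpha(c)\ne0$ for $c\neq0$. Let $m_1,m_2,\ldots\in M$ lift a dense sequence in $\alpha(C)$. Choose inductively an approximate unit $(e_n)$ of $B$, with $e_{n+1}e_n=e_n$, such that
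\[
\|[e_n,m_i]\|<2^{-n},\qquad\|(e_n-e_{n-1})m_i\|>\|\pi(m_i)\|-2^{-n}\qquad(i\le n).
\]
The second condition can be met because the norm is lower semicontinuous in the strict topology and $\|(1-e_{n-1})m_i\|\ge\|\pi(m_i)\|$. Take disjoint infinite sets $Z_k$ of even positive integers and put $g_k=\pi\big(\sum_{n\in Z_k}(e_n-e_{n-1})\big)$. These elements are orthogonal and commute with $\alpha(C)$, and $\|g_k\alpha(c)\|=\|c\|$ for all $c\in C$.

Partition $\N$ into infinite sets $Y_0,Y_1,\dots$, and let $X_n$ be the closed right ideal generated by $\{g_k:k\in Y_n\}$. Then $X_n^*\alpha(C)X_{n'}=0$ for $n\ne n'$. Each $X_n$ satisfies $(*)$ with $J=Q$. Indeed, pick distinct $k_1,\dots,k_m\in Y_n$ and isometries $y_l\in\overline{g_{k_l}\alpha(c_l)Q}$, and put $x_l=y_lr$.

Let $(\rho_{ij})$ be a kernel. By Lemma \ref{Lapprox}, there are $v_i^{(n)}\in X_n$ such that $v_i^{(n)*}\alpha(c)v_j^{(n)}\to\rho_{ij}(c)$ as $n\to\infty$, for all $i,j,c$. Put
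\[
v_i(n+t)=\sqrt{1-t}\;v_i^{(n)}+\sqrt t\;v_i^{(n+1)}\qquad(0\le t\le1).
\]
These paths are bounded and continuous. The cross terms vanish, so $v_i(t)^*\alpha(c)v_j(t)\to\rho_{ij}(c)$ as $t\to\infty$. With $\Lambda$ from Corollary \ref{CLambda}, the elements $\Lambda(v_i)$ realize the kernel.
\end{proof}

\section{Classification of essential extensions}

Any two unital embeddings can be made to agree on a corner.

\begin{lem}\label{Lcorner}
Let $\alpha,\beta:C\to Q$ be unital injective homomorphisms. After conjugating $\beta$ by an element of $U_0(Q)$, there is a non-unitary isometry $s\in Q$ with
\[
\alpha(c)s=s\alpha(c)=\beta(c)s\quad\text{for all }c\in C.
\]
In particular, with $p=1-ss^*\ne0$, $(\alpha,\beta)$ is a Cuntz pair relative to $pQp$.
\end{lem}

\begin{proof}
If $v^*\beta(c)v=\alpha(c)$ for all $c$, then $v$ is an isometry, and expanding $\|\beta(c)v-v\alpha(c)\|^2$ shows that $\beta(c)v=v\alpha(c)$. Apply Proposition \ref{Pcorona} to the kernel $\delta_{ij}\alpha$, once for $\alpha$ and once for $\beta$. We obtain a non-unitary isometry $s$ which commutes with $\alpha(C)$, and an isometry $v$ with $\beta(c)v=v\alpha(c)$.

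The projections $1-ss^*$ and $1-vs(vs)^*$ are non-zero and have class $0$ in $K_0(Q)$, so they are equivalent. Hence there is a unitary $w$ with $wvs=s$. By \ref{Npi} we may take $w\in U_0(Q)$. Then
\[
w\beta(c)w^*s=w\beta(c)vs=wvs\alpha(c)=s\alpha(c).\qedhere
\]
\end{proof}

\begin{thm}\label{Tunital}
Two unital injective homomorphisms $\alpha,\beta:C\to Q$ with $[\alpha]=[\beta]$ in $KK(C,Q)$ are weakly unitarily equivalent.
\end{thm}

\begin{proof}
Let $s$ and $p$ be as in Lemma \ref{Lcorner}. Since $pQp$ is a full corner, $[\alpha,\beta]=0$ in $KK(C,pQp)$. By Proposition \ref{Pcorona}, every kernel is realized by some $(v_i)$. It is then also realized by $(sv_i)$, and $psv_i=0$. So Proposition \ref{Pdestab} gives a path of unitaries $U_t\in Q$ with $U_t\alpha(c)-\beta(c)U_t\to0$. By Corollary \ref{CLambda}, $w=\Lambda(U)$ is a unitary with $w\alpha(c)=\beta(c)w$.
\end{proof}

\begin{cor}\label{Cinj}
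Let $A$ be separable and amenable. Two non-unital essential extensions $\alpha,\beta:A\to Q$ with $[\alpha]=[\beta]$ are unitarily equivalent.
\end{cor}

\begin{proof}
By split exactness, $[\alpha^+]=[\beta^+]$. So Theorem \ref{Tunital} gives $w\in U(Q)$ with $w\alpha(\cdot)w^*=\beta$. Let $\chi:A^+\to\C$ be the character with kernel $A$. Realizing the kernel $\delta_{ij}\chi(\cdot)1$ gives an isometry $v$ with $\alpha(A)v=0$. By \ref{Npi}, there is a unitary $z\in(1-vv^*)+vv^*Qvv^*$ with $wz\in U_0(Q)$. Then $wz$ lifts to a unitary of $M$ and conjugates $\alpha$ to $\beta$.
\end{proof}

For surjectivity we need one extension to start from. It could be taken from the $\mathcal O_2$-embedding theorem, but it also follows from Corollary \ref{Cinj}.

\begin{lem}\label{Lembed}
There is an injective homomorphism $C\to Q$.
\end{lem}

\begin{proof}
Represent $C$ faithfully and unitally on a separable Hilbert space $H_0$. Let $C$ act on $L^2[0,1]\otimes H_0$, and let $h$ be multiplication by the variable of $[0,1]$. Let $\K$ be the compact operators on this space, and fix an embedding $\K\subset Q$. Choose a continuous approximate unit $(d_t)$ of $\K$ which is quasicentral for $C$, and put $h_t=d_thd_t\in\K$.

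As $h_t$ asymptotically commutes with $C$, the formula $f\otimes c\mapsto(f(h_t)c)_t$ defines a homomorphism
\[
C_0(0,1]\otimes C\to C_b([0,\infty),\K)/C_0([0,\infty),\K).
\]
Composing with $\Lambda$ from Corollary \ref{CLambda} gives a homomorphism $\iota:C_0(0,1]\otimes C\to Q$. For $k\in\K$ we have $f(h_t)ck\to f(h)ck$, and hence $\iota(f\otimes c)k=f(h)ck$. So $\iota$ is injective. We restrict it to $C_0(0,1)\otimes C\cong C_0(\R)\otimes C$.

Let $\sigma$ be translation by $1$ on $\R$. It is homotopic to the identity, so Corollary \ref{Cinj} gives a unitary $u\in Q$ with $u\iota(\cdot)u^*=\iota\circ\sigma$. Choose $g\in C_0(\R)_+$, supported in $[-2/3,2/3]$, with $\sum_{n\in\Z}\sigma^n(g)^2=1$. Put
\[
\theta(c)=\sum_{n\in\Z}\iota\big(g\,\sigma^n(g)\otimes c\big)u^n .
\]
The sum is finite, $\theta(c)^*=\theta(c^*)$, and
\[
\theta(c)\theta(c')=\sum_{n,m}\iota\big(g\,\sigma^n(g)^2\sigma^{n+m}(g)\otimes cc'\big)u^{n+m}=\theta(cc').
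\]
If $f$ is supported in $[-1/3,1/3]$, then $\iota(f\otimes1)\theta(c)=\iota(f\otimes c)$. So $\theta$ is injective.
\end{proof}

\begin{proof}[Proof of Theorem \ref{TB}]
Injectivity is Corollary \ref{Cinj}, and additivity was noted in \ref{Npi}. For surjectivity, embed $A^+$ in $Q$ by Lemma \ref{Lembed}. The restriction $\alpha$ to $A$ is a non-unital essential extension.

Let $x\in KK(A,Q)$. By \ref{NKK}, there are a separable \SCA\ $D\subset Q$ containing $1$ and a Cuntz pair $\gamma',\gamma:A\to\mathcal L(\ell^2(D))$ whose class maps to $x-2[\alpha]$. Apply Proposition \ref{Pcorona} and Lemma \ref{Lmodule} to $\alpha^+$ and $\gamma^+$. We obtain $V$ and $j:D\otimes\K\to Q$ with $\alpha(a)j(k)=j(\gamma(a)k)$. Therefore
\[
\beta(a)=\alpha(a)+j\big(\gamma'(a)-\gamma(a)\big)
\]
defines a homomorphism $\beta:A\to Q$, and $[\beta]-[\alpha]=j_*[\gamma',\gamma]$.

On the corner $D\otimes e_{11}$, the map $j$ is $d\otimes e_{11}\mapsto vdv^*$, where $v$ is the isometry $V(1,0,0,\dots)$. So $j$ induces the same map on $KK(A,\cdot\,)$ as the inclusion $D\subset Q$. Hence $[\beta]=x-[\alpha]$, and $\alpha\oplus\beta$ is a non-unital essential extension with class $x$.
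\end{proof}

\begin{rem}
The unital classification in \cite[Section 4]{GLN} also follows. Let $A$ be unital. By Theorem \ref{Tunital}, unital essential extensions are determined up to weak unitary equivalence by their $KK$-classes. If $[\alpha]=x$ and $x_*[1_A]=[1_Q]$, then $\alpha(1)=vv^*$ for an isometry $v$, and $v^*\alpha(\cdot)v$ is unital with class $x$.
\end{rem}

\section{Traces and $K$-theory of an ultrapower}

From now on, $A$, $B$, $\phi$ and $\psi$ are as in Theorem \ref{TC}, and $\tau\circ\phi=\tau\circ\psi$ for all $\tau\in T(B)$.

\begin{NN}\label{Nstanding}
We use the following known properties of $B$; see \cite{Ltaf} and \cite[Section 1]{Lqd}. Traces of $B$ are extended to $M$. We write $\hat x(\tau)=\tau(x)$ and $\|x\|_2=\sup_{\tau\in T(B)}\tau(x^*x)^{1/2}$.

(1) $B$ has real rank zero and $T(B)$ is compact. Every trace on a corner of $B$ is a multiple of the restriction of an element of $T(B)$. If $(e_n)$ is an increasing approximate unit of projections, then $\|1-e_n\|_2\to0$. In particular, $\hat m$ is continuous for $m\in M$.

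(2) If $p,q\in B\otimes\K$ are projections and $\hat p<\hat q$ everywhere, then $p$ is equivalent to a subprojection of $q$. The functions $\hat p$ are dense among the strictly positive elements of $\Aff(T(B))$.

(3) For every non-zero projection $e\in B$, there are finite dimensional \SCA s $F_n\subset eBe$ and unital completely positive maps $\Phi_n:eBe\to F_n$ with
\[
\|\Phi_n(xy)-\Phi_n(x)\Phi_n(y)\|\to0,\qquad\|x-\Phi_n(x)\|_2\to0\qquad(x,y\in eBe).
\]
This comes from the definition of tracial rank zero: compress by $1_{F_n}$ and apply a conditional expectation onto $F_n$.

(4) $K_1(M)=0$, and evaluation at traces is an isomorphism $K_0(M)\cong\Aff(T(B))$ \cite[Theorem 1.6]{Lqd}.
\end{NN}

\begin{df}\label{Dultra}
Fix a free ultrafilter $\omega$ on $\N$, and let $B_\omega\subset M_\omega$ be the norm ultrapowers. Put
\[
N=\{(x_n)\in M_\omega:\lim_\omega\|x_n\|_2=0\},\qquad E=M+B_\omega,\qquad I=N\cap E,\qquad J=N\cap B_\omega .
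\]
We have $E/B_\omega=Q$, and we denote this quotient map by $\pi$ as well. Since $(1-e_n)_n\in I$, we have $\pi(I)=Q$ and $R:=E/I=B_\omega/J$. The algebra $B_\omega$ has real rank zero. So $J$ has an approximate unit of projections, and projections lift from $M_k(R)$ to $M_k(B_\omega)$ \cite{BP}.

We use the usual diagonal argument \cite[Lemma 3.1]{KR}. If countably many conditions $\lim_\omega\mu_n^{(k)}(x_n)=0$, with $\mu_n^{(k)}\geq0$, can be met approximately, finitely many at a time, then they can all be met exactly. Applied to quasicentral approximate units, it shows that $N$ and $J$ are \emph{$\sigma$-ideals} of $M_\omega$. This means that, for each separable \SCA\ $S\subset M_\omega$, the ideal contains a positive contraction which commutes with $S$ and acts as a unit on the intersection of $S$ with the ideal.
\end{df}

\begin{lem}\label{Ltrace}
There is a unitary $u\in1+B_\omega$ such that $u\psi(a)u^*-\phi(a)\in I$ for all $a\in A$.
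\end{lem}

\begin{proof}
Given a finite set $\F\subset A$ and $\ep>0$, it suffices to find a unitary $u\in1+B$ with $\|u\psi(a)u^*-\phi(a)\|_2<3\ep$ for $a\in\F$.

By Connes' theorem, two unital homomorphisms from $A$ to a finite factor which induce the same trace are approximately unitarily equivalent in the trace norm (see \cite[Proposition 1.1]{Sch}). Applying this to tracial ultraproducts of matrix algebras, we obtain a finite set $\G\subset A$ and $\delta>0$ with the following property. Let $L_1,L_2$ be unital completely positive maps from $A$ to a matrix algebra with tracial state $\nu$, and suppose that
\begin{equation}\label{etr}
\|L_i(ab)-L_i(a)L_i(b)\|_{2,\nu}<\delta,\qquad|\nu(L_1(a)-L_2(a))|<\delta\qquad(a,b\in\G).
\end{equation}
Then $L_1$ and $L_2$ are unitarily conjugate on $\F$ to within $\ep$ in $\|\cdot\|_{2,\nu}$.

Choose a projection $e\in B$ with $\|1-e\|_2$ very small. Put $\phi_e=e\phi(\cdot)e$ and $\psi_e=e\psi(\cdot)e$. By \ref{Nstanding}(1), we may arrange that these maps are within $\ep/2$ of $\phi$ and $\psi$ on $\F$ in $\|\cdot\|_2$, and that they satisfy \eqref{etr}, with $\delta/2$ in place of $\delta$, for every $\nu\in T(eBe)$.

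Take $F_n$ and $\Phi_n$ from \ref{Nstanding}(3). For any $\nu_n\in T(F_n)$, every weak* limit point of $(\nu_n\circ\Phi_n)$ is a tracial state of $eBe$. Hence, for large $n$, the maps $\Phi_n\circ\phi_e$ and $\Phi_n\circ\psi_e$ satisfy \eqref{etr} in every simple summand of $F_n$. So a unitary $u_0\in F_n$ conjugates the second to within $\ep$ of the first on $\F$, for all traces of $F_n$ and therefore in $\|\cdot\|_2$. For large $n$, $u=u_0+1-1_{F_n}$ is as required.
\end{proof}

\begin{lem}\label{LK}
The map $KK(A,I)\to KK(A,E)$ is injective.
\end{lem}

\begin{proof}
Let $\kappa:E\to R$ be the quotient map. We show that $K_1(R)=0$ and that $\kappa_*:K_0(E)\to K_0(R)$ has a right inverse. The six-term sequence then shows that $K_i(I)\to K_i(E)$ is split injective for $i=0,1$. So the induced maps on both outer terms of \ref{NKK}(4) are injective, and the lemma follows.

By \ref{Nstanding}(1) and (3), each unitary of $M_k(R)$ lies in the image of a unital homomorphism $\prod_nM_k(F_n)\to M_k(R)$, for suitable finite dimensional $F_n\subset B$. By polar decomposition it lifts to a unitary of the product, which is an exponential. So $K_1(R)=0$.

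Let $\Gamma$ be the real vector space of bounded sequences in $\Aff(T(B))$, modulo those which tend to $0$ in norm along $\omega$. The map $(x_n)\mapsto(\hat x_n)$ induces a homomorphism $\mathrm{tr}:K_0(R)\to\Gamma$. We claim that it is injective. Let $p,p'\in M_k(R)$ be projections with $\mathrm{tr}[p]=\mathrm{tr}[p']$, and lift them to sequences of projections $p_n,p_n'\in M_k(B)$. Then $\delta_n=\|\hat p_n-\hat p_n'\|+1/n$ tends to $0$ along $\omega$. By \ref{Nstanding}(2), for $\omega$-almost all $n$ there is a projection $r_n\in B$ with $\delta_n<\hat r_n<2\delta_n$. Then $p_n$ is equivalent to a subprojection of $p_n'\oplus r_n$ whose complement has all traces less than $3\delta_n$. So $[p]=[p']$, which proves the claim.

Choose a basis of $\Gamma$ over $\Q$ which consists of elements $g=(g_n)$ with $g_n\ge1$. For each such $g$, choose projections $q_n\in B\otimes\K$ with $\|n!\,\hat q_n-g_n\|<1/n$. Fix $m\geq1$. For $n\ge m$, the direct sum of $n!/m$ copies of $q_n$ has uniformly bounded traces. So it is equivalent to a projection in $M_k(B)$, with $k$ independent of $n$. These projections define a class $y_{g,m}\in K_0(B_\omega)$, and $l\,y_{g,lm}=y_{g,m}$ for all $l\geq1$.

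Thus $g/m\mapsto y_{g,m}$ extends to a homomorphism $\mu:\Gamma\to K_0(E)$ with $\mathrm{tr}\circ\kappa_*\circ\mu=\mathrm{id}_\Gamma$. Since $\mathrm{tr}$ is injective, $\mu\circ\mathrm{tr}$ is a right inverse of $\kappa_*$.
\end{proof}

\section{The Voiculescu--Weyl--von Neumann theorem}

It remains to check the hypothesis on kernels in Proposition \ref{Pdestab}. We do this in $J$ first, and then combine the result with Proposition \ref{Pcorona}.

\begin{lem}\label{LJ}
For every separable subset $S\subset N$, $\phi$ realizes every kernel in $J$ in
\[
X_S=\{x\in J:y^*\phi(A)x=0\text{ for all }y\in S\}.
\]
\end{lem}

\begin{proof}
We verify $(*)$ of Lemma \ref{Lapprox} for $X_S\subset M_\omega$. As each $x_k$ can be added to $S$ once it has been found, it suffices to treat one non-zero positive contraction $c\in A$. Let $r=(r_n)\in J$, where the $r_n\in B$ are projections. The function $\tau\mapsto\tau(\phi(c))$ is continuous and strictly positive on the compact set $T(B)$, so it exceeds some $2\delta>0$.

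Choose a positive contraction $f\in N$ which commutes with $\phi(A)$ and acts as a unit on $S$. Then $(1-f)J\subset X_S$. Represent $b=\phi(c)(1-f)$ by positive contractions $b_n\in M$, and put $h_n=(b_n-\delta)_+$. For $\omega$-almost all $n$, we have $\hat r_n<\delta<\hat h_n$ on $T(B)$. The algebra $\overline{h_nBh_n}$ has an increasing approximate unit of projections, and by compactness one of them, $p_n$, satisfies $\hat p_n>\delta$. So there is $x_n\in B$ with $x_n^*x_n=r_n$ and $x_nx_n^*\le p_n$.

Then $x=(x_n)\in J$ and $x^*x=r$. If $g\in C[0,1]$ and $g(t)=1/t$ on $[\delta,1]$, then
\[
x=b\,g(b)x=\phi(c)(1-f)g(b)x\in\phi(c)X_S .
\]
This proves $(*)$.

By Lemma \ref{Lapprox}, the equations $v_i^*\phi(a)v_j=\rho_{ij}(a)$ and $y^*\phi(a)v_i=0$ $(y\in S)$ have approximate solutions in $B_\omega$, with $\|v_i\|^2\le\|\rho_{ii}(1)\|+1$. By separability and the diagonal argument, they have an exact solution in $B_\omega$. It lies in $J$ because $v_i^*v_i=\rho_{ii}(1)\in J$.
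\end{proof}

\begin{lem}\label{LI}
Let $s\in Q$ be an isometry which commutes with $\pi(\phi(A))$. Put $p=1-ss^*$ and
\[
D=\{x\in I:\pi(x)\in pQp\}.
\]
For every separable $D_0\subset D$, $\phi$ realizes every kernel in $D_0$ in $\{x\in E:D_0x=0\}$.
\end{lem}

\begin{proof}
Let $(\rho_{ij})$ be a kernel in $D_0$. By Proposition \ref{Pcorona}, $\pi\circ\phi$ realizes $(\pi\circ\rho_{ij})$ in $Q$, and hence in $sQ$. Lift the realizing elements to $w_i\in I$. Then the elements
\[
w_i^*\phi(a)w_j-\rho_{ij}(a)\quad(a\in A),\qquad dw_i\quad(d\in D_0)
\]
lie in $I\cap B_\omega=J$. Choose a positive contraction $f\in J$ which acts as a unit on them and commutes with $\phi(A)$, $D_0$ and all $w_i$. Then $v_i'=(1-f)^{1/2}w_i$ satisfies
\[
v_i'^*\phi(a)v_j'=(1-f)\rho_{ij}(a),\qquad D_0v_i'=0 .
\]
Now $(f\rho_{ij})$ is a kernel in $J$. By Lemma \ref{LJ}, it is realized by some $v_i''\in X_S$, where $S=D_0\cup\{v_1',v_2',\dots\}$. The elements $v_i'+v_i''$ realize $(\rho_{ij})$ and are annihilated by $D_0$.
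\end{proof}

\begin{proof}[Proof of Theorem \ref{TC}]
Clearly (2) implies (1). Assume (1). By \ref{Nstanding}(4), $K_1(M)=0$ and $K_0(M)$ is divisible and detected by traces. So \ref{NKK}(4) gives $[\phi]=[\psi]$ in $KK(A,M)$.

After conjugating $\psi$ by a unitary of $M$, we may assume that $\pi\circ\phi$ and $\pi\circ\psi$ agree on a corner as in Lemma \ref{Lcorner}. Let $s$ and $p$ be as there, and let $D$ be as in Lemma \ref{LI}. Take $u$ from Lemma \ref{Ltrace} and put $\beta=u\psi(\cdot)u^*:A\to E$. Since $\pi(u)=1$, $(\phi,\beta)$ is a Cuntz pair relative to $D$.

The algebra $D$ is hereditary in $I$. It is full, because it contains $J$ and its image $pQp$ is full in $I/J=Q$. By Lemma \ref{LK}, the map $KK(A,D)\to KK(A,E)$ is therefore injective. It sends $[\phi,\beta]$ to $[\phi]-[\psi]=0$, so $[\phi,\beta]=0$. By Lemma \ref{LI}, Proposition \ref{Pdestab} applies. Multiplying the resulting path by $u^*$, we obtain a continuous path of unitaries $W_t\in E$ with
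\[
\lim_{t\to\infty}\|W_t\phi(a)-\psi(a)W_t\|=0\quad\text{for all }a\in A.
\]

Fix a finite set $\F\subset A$ and $\ep>0$. Discarding an initial segment of the path, we may assume that these norms are less than $\ep$ for all $t\geq0$ and $a\in\F$. Write $W_0=(m+b_n)_n$ with $m\in M$ and $b_n\in B$. Along $\omega$, the elements $m+b_n$ are asymptotically unitary, and each has image $\pi(W_0)$ in $Q$. For a suitable $n$, the unitary part $u_0$ of $m+b_n$ thus satisfies
\[
\pi(u_0)=\pi(W_0),\qquad\|u_0\phi(a)-\psi(a)u_0\|<\ep\quad(a\in\F).
\]
Lift $(\pi(W_t))$ to a continuous path of unitaries in $M$ which starts at $u_0$. Corollary \ref{Ccontrol} now gives a unitary $v\in M$ such that $v\phi(a)v^*-\psi(a)$ lies in $B$ for all $a\in A$ and has norm less than $2\ep$ for $a\in\F$. As $A$ is separable, (2) follows.
\end{proof}

\end{document}
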